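\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for Dirac scattering]{Sharp decay and regularity thresholds for cubic and Yukawa--Hartree Dirac scattering on nonstationary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider massive Dirac equations on $\R^{1+3}$ whose principal coefficients are small time-dependent perturbations of the flat ones, decaying like $\jb x^{-\rho}$. Small solutions are shown to exist globally and to scatter in $H^s$ for $s>1$ when the nonlinearity is local and cubic, and for $s\ge1/2$ when it is of Yukawa--Hartree type. No null structure is used. Every $\rho>0$ is allowed, under an inverse-square condition on part of the zeroth-order term. This covers the operator class of Cho for $\rho\ge1$ and the geometric Dirac operator of a synchronous metric for $\rho\ge1/2$. All four thresholds are optimal. In particular, for $\rho<1/2$ the spin connection of an arbitrarily small rotating metric can bind a spinor and destroy the nonlinear wave operator.
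\end{abstract}

\maketitle

\section{Introduction}

A massive Dirac field behaves like a wave at high frequency and like a Schr\"odinger particle at low frequency. The first regime decides how much regularity a small-data theory needs. The second decides how quickly the background has to become flat. In the recent scattering theorems of Cho~\cite{Cho} the two requirements are linked: the metric decays at a rate $\rho>7/2$, and $5/(2(\rho-1))$ derivatives are lost relative to the flat theory.

In this paper we separate the two requirements and determine each of them exactly. There is no loss of derivatives at any admissible decay rate, and the Hartree equation scatters at the endpoint $H^{1/2}$. The decay threshold is set by the zeroth-order terms at zero frequency. For the geometric operator the relevant term is quadratic in the metric perturbation, which accounts for the exponent $1/2$.

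\subsection{The Hamiltonians}
Let $M>0$ and $D=-i\partial$, and let $\alpha^1,\alpha^2,\alpha^3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square $I_4$. For a real symmetric positive matrix $G=(g^{ij})=I_3+h(t,x)$ put $e=G^{1/2}$ and, as in~\cite{Cho},
\begin{equation}\label{B}
 B(t)=\tfrac12\alpha^a\bigl(e_a^{\ j}D_j+D_je_a^{\ j}\bigr)+M\beta+C(t,x).
\end{equation}
Repeated indices are summed, and $C$ is a complex matrix. Coefficients are measured by
\[
 \mathfrak c_{\ell,J}(C)=\sum_{|\gamma|\le J}\sup_{t,x}\jb x^{\ell+|\gamma|}|\partial_x^\gamma C|,
 \qquad
 \mathfrak g_{\rho,J}(h)=\mathfrak c_{\rho,J}(h)+\mathfrak c_{\rho+1,J}(\partial_th).
\]

\begin{assumption}\label{ass}
We have $C=C'+C''$ with $\beta C''=-C''\beta$. As functions of time with values in $C_b^J$, the matrices $h,C''$ are $C^1$ and $C'$ is continuous. Moreover
\[
 \mathfrak g_{\rho,J}(h)+\mathfrak c_{2,J}(C')+\mathfrak c_{\rho+1,J}(C'')+\mathfrak c_{2,J}(\partial_tC'')\le\eps .
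\]
\end{assumption}

The hypothesis of~\cite{Cho} is
\begin{equation}\label{Cho}
 \mathfrak g_{\rho,J}(h)+\mathfrak c_{\rho+1,J}(C)\le\eps .
\end{equation}
For $\rho\ge1$ it implies Assumption~\ref{ass}, with $C''=0$. We study
\begin{equation}\label{eq}
 (D_t+B(t))\psi=\mathcal N(\psi),\qquad \psi(0)=\psi_0\in H^s(\R^3;\mathbb C^4),
\end{equation}
where $\mathcal N$ is a finite sum of terms of one of the two types
\begin{align}
 \mathcal N_C(\psi)&=(\psi^\dagger C_1\psi)C_2\psi,\label{NC}\\
 \mathcal N_H(\psi)&=\bigl(V*(\psi^\dagger C_1\psi)\bigr)C_2\psi,\qquad V(x)=e^{-b|x|}/|x|,\quad b>0.\label{NH}
\end{align}
The complex matrix $C_2$ is constant and includes the coupling constant. We allow $C_1$ to be a bounded continuous function of $t$ with values in $C_b^J$.

\subsection{Main results}
Write $U(t,r)$ for the propagator of $D_t+B(t)$.

\begin{theorem}[Cubic interactions]\label{thm:C}
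Let $\rho>0$ and $s>1$. There are $J$ and $\eps,\delta_*>0$ such that, under Assumption~\ref{ass}, problem \eqref{eq}, \eqref{NC} with $\|\psi_0\|_{H^s}\le\delta_*$ has a unique solution in $C(\R;H^s)\cap L^\infty_tH^s_x\cap L^2_tL^\infty_x$. Its norm in this space is at most $C_s\|\psi_0\|_{H^s}$, it is a Lipschitz function of $\psi_0$, and
\begin{equation}\label{cubicbound}
 \sup_t\|\psi(t)-U(t,0)\psi_0\|_{H^s}\le C_s\|\psi_0\|_{H^s}^3 .
\end{equation}
For some $\psi_\pm\in H^s$,
\begin{equation}\label{scatter}
 \lim_{t\to\pm\infty}\|\psi(t)-U(t,0)\psi_\pm\|_{H^s}=0 .
\end{equation}
Each sufficiently small $\psi_+$, and each sufficiently small $\psi_-$, arises from exactly one such solution.
\end{theorem}

\begin{theorem}[Yukawa--Hartree interactions]\label{thm:H}
Let $\rho>0$ and $s\ge1/2$. There are $J$ and $\eps,\delta_*>0$ such that, under Assumption~\ref{ass}, problem \eqref{eq}, \eqref{NH} with $\|\psi_0\|_{H^s}\le\delta_*$ has a global solution, unique in $C(\R;H^s)$. The solution map is Lipschitz into $L^\infty_tH^s_x$, and \eqref{cubicbound}, \eqref{scatter} and the last assertion of Theorem~\ref{thm:C} hold.
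\end{theorem}

When $\rho>1$, the evolution $U(t,0)$ in \eqref{scatter} can be replaced by the Minkowski evolution, after changing $\psi_\pm$; see Proposition~\ref{prop:free}.

\begin{corollary}[Synchronous metrics]\label{cor:geo}
Let $\mathbf g=-dt^2+g_{ij}dx^idx^j$ with $(g_{ij})^{-1}=I_3+h$, and let $\rho>0$. Both theorems hold for the geometric Dirac equation in the frame $e=G^{1/2}$, provided that
\[
 \mathfrak g_{\rho,J+1}(h)+\mathfrak c_{2,J}([h,\partial_th])
\]
is small. For $\rho\ge1/2$ it is enough that $\mathfrak g_{\rho,J+1}(h)$ be small.
\end{corollary}

\begin{theorem}[Optimality]\label{thm:sharp}
\textup{(a)} Let $h=0$, $C=0$ and $C_1=C_2=I_4$. Suppose $s\le1$ for \eqref{NC}, or $s<1/2$ for \eqref{NH}. Then there are no $\delta_*,C_s>0$ such that \eqref{cubicbound} holds, throughout the lifespan, for all $\psi_0\in H^\infty$ with $\|\psi_0\|_{H^s}\le\delta_*$.

\textup{(b)} Let $J$ and $\eps>0$ be arbitrary. For $0<\rho<1$ there is a smooth symmetric Hamiltonian satisfying \eqref{Cho}, and for $0<\rho<1/2$ there is a geometric Hamiltonian with $\mathfrak g_{\rho,J}(h)\le\eps$, with the following properties. Take either nonlinearity and any $s$ in the range of the corresponding theorem above. If $C_1=C_2=I_4$, then \eqref{cubicbound} fails. If $C_1=I_4$ and $C_2=-iI_4$, there is a Schwartz function $f$ such that no solution in $C([T,\infty);H^s)$ satisfies \eqref{scatter} with $\psi_+$ a nonzero multiple of $f$.
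\end{theorem}

\subsection{The thresholds and examples}
The ranges compare as follows.
\begin{center}
\begin{tabular}{lll}
 & Cho~\cite{Cho} & exact range\\ \hline
 decay, class \eqref{Cho} & $\rho>7/2$ & $\rho\ge1$\\
 decay, geometric operator & $\rho>7/2$ & $\rho\ge1/2$\\
 regularity, cubic & $s>1+5/(2\rho-2)$ & $s>1$\\
 regularity, Hartree & $s>1/2+5/(2\rho-2)$ & $s\ge1/2$
\end{tabular}
\end{center}
Exactness refers to the full classes of coefficients and of matrices $C_1,C_2$. Special metrics can do better. The commutator $[h,\partial_th]$ vanishes for static metrics, for diagonal metrics, and for $h=a(t,x)H_*$ with $a$ scalar and $H_*$ constant. For these Corollary~\ref{cor:geo} allows every $\rho>0$. We do not study lower regularities for nonlinearities with null structure.

\subsection*{Earlier work}
In Minkowski space the cubic result for $s>1$ is due to Machihara, Nakanishi and Ozawa~\cite{MNO}. Bejenaru and Herr~\cite{BH} reached $s=1$ using null structure. For general Yukawa interactions Herr and Tesfahun~\cite{HT} proved scattering for $s>1/2$, through Strichartz estimates on frequency cubes. With null structure, Yang~\cite{Yang} and Tesfahun~\cite{Tes} obtained $s>0$.

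On curved backgrounds, Cacciafesta, de Suzzoni and Meng~\cite{CdSM} proved Strichartz estimates for static metrics, and Hong~\cite{Hong} treated the cubic equation with regular compactly supported data. Apart from~\cite{Cho}, the closest result is that of Herr and Hong~\cite{HH}. They state cubic scattering for $s>1$ for the geometric operator with $\rho=1$. They assume two time derivatives of the metric, but fewer spatial derivatives than we do. Their scalar estimates allow slower decay, subject to a hypothesis on lower-order terms. Cho~\cite{Cho} objects to the Dirac reduction in the third arXiv version of~\cite{HH}; another version uses metric-adapted projections. We use no theorem from either paper. The new points relative to both are the long-range regime $\rho<1$, the Hartree range $s\ge1/2$, and the optimality of the decay rates.

Several ideas are borrowed. The coupled reduction of Section~\ref{sec:red} refines those of~\cite{Cho,HH}. Dyadic local energy norms, and their combination with outgoing parametrices, come from Tataru~\cite{Tat} and Metcalfe and Tataru~\cite{MT}. Our phases are time-dependent versions of those of Isozaki and Kitada~\cite{IK}. Directional smoothing, and the exchange of a time cutoff for a spatial one, are familiar from Schr\"odinger maps~\cite{BIKT}. The flat bilinear computation in Section~\ref{sec:bil} follows Klainerman and Machedon~\cite{KM}. Theorem~\ref{thm:sharp}(a) adapts the Knapp example and the concentration along a light ray found in~\cite{KM,Lin}. The Hermitian form of the geometric Hamiltonian is known in physics; see~\cite{OST}.

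\subsection{Plan of the proof}
Section~\ref{sec:red} shows that the coupling of the two energy branches decays like $\jb x^{-2}$ at zero frequency. Section~\ref{sec:LE} absorbs this coupling by a local energy estimate with the Schr\"odinger scaling at low frequency. In Section~\ref{sec:par} each frequency block is dominated pointwise by explicit waves on two half-spaces. This gives the flat Strichartz bounds, which contain a logarithm. Section~\ref{sec:bil} removes the logarithm from the two-particle estimate needed at $s=1/2$. The nonlinear theorems are proved in Section~\ref{sec:nl}, and the counterexamples are constructed in Section~\ref{sec:sharp}.

\section{The Dirac reduction at zero frequency}\label{sec:red}

\subsection{Notation}
By scaling we take $M=1$. Decreasing $\rho$ weakens Assumption~\ref{ass}. In the proofs of Theorems~\ref{thm:C} and~\ref{thm:H} we therefore assume
\[
 0<\rho\le\tfrac14,\qquad\text{and put}\qquad a=\tfrac12(1+\rho).
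\]
We use the left quantization $\Op$. The class $S^{m,\ell}$ consists of the symbols with
$|\partial_x^\gamma\partial_\xi^\nu p|\lesssim\jb x^{\ell-|\gamma|}\jb\xi^{m-|\nu|}$ uniformly in $t$, and also of their operators. We use the standard calculus of these classes~\cite[Chapter~18]{Hor}. Orders add under composition, each successive term in the expansion of a product or an adjoint lowers both orders by one, and $S^{0,0}$ is bounded on every $H^s$. Each argument needs finitely many spatial derivatives, depending only on $\rho$ and $s$, and this determines $J$. An exponent $n$ may be taken as large as needed. Constants never depend on the time interval.

Fix a radial $\chi_0\in C_c^\infty(|x|<2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ for $|x|\le1$. Put $\Delta_N=\chi_0(D/N)-\chi_0(2D/N)$ for $N\in2^{\mathbb Z}$. Put $P_1=\chi_0(D)$ and $P_N=\Delta_N$ for $N\ge2$. Finally let
\[
 \Lambda_\mu(x)=\mu^3\jb{\mu x}^{-20},\qquad\text{so that}\qquad \Lambda_\mu*\Lambda_L\asymp\Lambda_\mu\quad(\mu\le L).
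\]

\subsection{The half-wave components}
The matrix $C^o=C''-\frac i2\alpha^a\partial_je_a^{\ j}$ anticommutes with $\beta$. It satisfies $C^o\in\eps S^{0,-1-\rho}$ and $\partial_tC^o\in\eps S^{0,-2}$. Define
\[
 \mathfrak b=\alpha^ae_a^{\ j}\xi_j+\beta+C^o,\qquad q=(1+g^{ij}\xi_i\xi_j)^{1/2},\qquad \pi_\pm=\tfrac12(I_4\pm\mathfrak b/q),
\]
and $\Pi_\pm=\Op(\pi_\pm)$, $A=\Op(q)$. Then $B=\Op(\mathfrak b)+C'$, $\Pi_++\Pi_-=I_4$, and
\begin{equation}\label{A}
 A=\jb D+T^{ij}D_iD_j,\qquad T^{ij}=\Op\Bigl(\frac{h^{ij}}{q+\jb\xi}\Bigr)\in\eps S^{-1,-\rho}.
\end{equation}
Let $\mathcal E$ be the class of operators $T_0+\sum_jT_jD_j$ with $T_0\in S^{0,-2}$ and $T_j\in S^{-1,-2a}$.

\begin{lemma}\label{lem:red}
If $(D_t+B)\psi=0$, then $(D_t\pm A)\Pi_\pm\psi=R_\pm\psi$ with $R_\pm\in\eps\mathcal E$.
\end{lemma}
\begin{proof}
We have $R_\pm=[D_t,\Pi_\pm]\pm A\Pi_\pm-\Pi_\pm B$. Modulo $\eps S^{0,-2}$, its symbol is
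\[
 r=-i\partial_t\pi_\pm\pm\frac{q^2-\mathfrak b^2}{2q}\mp i\partial_\xi q\cdot\partial_x\pi_\pm+i\partial_\xi\pi_\pm\cdot\partial_x\mathfrak b .
\]
Since $C^o$ anticommutes with $\beta$,
\[
 \mathfrak b^2-q^2=(\alpha^aC^o+C^o\alpha^a)e_a^{\ j}\xi_j+(C^o)^2 .
\]
Hence $r\in\eps S^{0,-1-\rho}$. At $\xi=0$ we have $q=1$ and $\mathfrak b=\beta+C^o$. Each term of $r(t,x,0)$ thus contains $\partial_tC^o$, $\partial_xC^o$ or $(C^o)^2$, and $r(t,x,0)\in\eps S^{0,-2}$. Finally $r-r(t,x,0)=\sum r_j\xi_j$ with $r_j\in\eps S^{-1,-1-\rho}$. For bounded $\xi$ this is Taylor's formula, and for large $\xi$ we multiply by $\xi_j/|\xi|^2$.
\end{proof}

The operator $A$ commutes with complex conjugation, and conjugation preserves $\mathcal E$. Consequently
\begin{equation}\label{system}
 \mathbf u=(\Pi_+\psi,\overline{\Pi_-\psi})\qquad\text{solves}\qquad (D_t+A)\mathbf u=R\mathbf u+R'\overline{\mathbf u},\qquad R,R'\in\eps\mathcal E .
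\end{equation}

\subsection{The spin connection}\label{sec:geo}
\begin{proof}[Proof of Corollary~\ref{cor:geo}, given the two theorems]
Let $E_0=\partial_t$, $E_a=e_a^{\ j}\partial_j$ and $\omega_{ABC}=\mathbf g(E_B,\nabla_{E_A}E_C)$. With $\Gamma^0=-i\beta$ and $\Gamma^a=-i\beta\alpha^a$, the Clifford relations turn the geometric operator into
\begin{multline*}
 \beta\Gamma^A\bigl(E_A+\tfrac14\omega_{ABC}\Gamma^B\Gamma^C\bigr)+\beta\\
 =\beta\Gamma^A\bigl(E_A+\tfrac12\operatorname{div}_{\mathbf g}E_A\bigr)+\beta
 +\tfrac14\sum_{A,B,C\ \mathrm{distinct}}\omega_{ABC}\,\beta\Gamma^A\Gamma^B\Gamma^C .
\end{multline*}
Take $\mathfrak m\psi$ as the unknown, where $\mathfrak m=(\det G)^{-1/4}$. This replaces $\operatorname{div}_{\mathbf g}$ by the coordinate divergence. We obtain $D_t+B$ with $B$ as in \eqref{B} and $C$ equal to the last sum. In the nonlinearity, $C_1$ becomes $\mathfrak m^{-2}C_1$.

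The second fundamental form is symmetric. The terms with $\omega_{a0b}$ and $\omega_{ab0}$ therefore cancel, and $\omega_{0ab}$ is the antisymmetric part of $\mathbf g(E_a,[E_0,E_b])=(e^{-1}\partial_te)_{ab}$. Thus $C=C'+C''$ with the Hermitian matrices
\begin{equation}\label{spin}
 C'=-\frac i8\sum_{a,b}[e^{-1},\partial_te]_{ab}\,\alpha^a\alpha^b,\qquad
 C''=-\frac i4\sum_{a,b,c\ \mathrm{distinct}}\omega_{abc}\,\alpha^a\alpha^b\alpha^c .
\end{equation}
The matrix $C''$ anticommutes with $\beta$. It is linear in $\partial_xe$ with coefficients smooth in $e$, so it satisfies Assumption~\ref{ass}. The map $\mathcal LX=eX+Xe$ is invertible, and
\[
 [h,\partial_th]=\mathcal L^2[e,\partial_te],\qquad [e^{-1},\partial_te]=-e^{-1}[e,\partial_te]e^{-1}.
\]
Hence $\mathfrak c_{2,J}(C')\lesssim\mathfrak c_{2,J}([h,\partial_th])$. For $\rho\ge1/2$ the last quantity is $O(\mathfrak g_{\rho,J}(h)^2)$. Multiplication by $\mathfrak m^{\pm1}$ is uniformly bounded on $H^s$ and $L^\infty$, so the conclusions pass to $\psi$.
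\end{proof}

\section{Scale-adapted local energy}\label{sec:LE}

\subsection{Directional blocks}
For $0\le j\le4$ define the nested convex sets
\[
 \Omega_j=\{\xi=(\xi_1,\xi'):\ 2^{-j-3}<\xi_1<2^{j+2},\ |\xi'|<2^{j+1}\xi_1\}.
\]
Let $L\ge1$. We consider $P=\Op(p)$, where $p=p_0(\xi)+k(t,x,\xi)$ is real, continuous in $t$, supported in $|\xi|\asymp L$, and satisfies
\[
 |\partial_\xi^\nu p_0|\lesssim L^{1-|\nu|},\qquad
 |\partial_x^\gamma\partial_\xi^\nu k|\lesssim\eps L^{1-|\nu|}\jb x^{-\rho-|\gamma|}.
\]
On $L\Omega_4$ we require one of the following:
\begin{itemize}
\item[(H)] $p=q$ and $p_0=\jb\xi$;
\item[(L)] $L=1$ and $p_0=N^{-2}(\jb{N\xi}-1)$ for some $0<N<1$.
\end{itemize}
In both cases $\partial_1p_0\gtrsim1$ on $L\Omega_4$. The kernel of $P$ is $\check p(t,x,x-y)$, where
\begin{equation}\label{pkernel}
 |\check p(t,x,z)|\lesssim L^4\jb{Lz}^{-n}.
\end{equation}
Also $P^*-P\in\eps S^{0,-2a}$, uniformly in $L$.

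Fix a compact interval $I$ and $t_0\in I$. A \emph{block of frequency $L$} is a solution $u\in C(I;L^2)$ of $(D_t+P)u=F$ with Fourier support in $L\Omega_0$. Its size is
\[
 \|u\|_{\mathcal S}=\|u(t_0)\|_2+\|\jb x^aF\|_{L^2(I\times\R^3)}.
\]
Coordinates may be rotated. The positive $x_1$ direction is called the \emph{axis} of the block.

\begin{lemma}\label{lem:lat}
Every block satisfies $\|u\|_{L^\infty_tL^2_x}+\|\jb{x_1}^{-a}u\|_{L^2_{t,x}}\lesssim\|u\|_{\mathcal S}$.
\end{lemma}
\begin{proof}
For $R\ge1$ let $\omega=\jb{x_1/R}^{-a}$ and $m=R^{-1}\int_0^{x_1}\omega^2$. Since $2a>1$, $m$ is bounded uniformly in $R$. Moreover
\[
 m(y)-m(x)=R^{-1}(y_1-x_1)\omega(x)\omega(y)\bigl(1+O(R^{-1}\jb{x-y}^4)\bigr).
\]
By \eqref{pkernel} and Schur's test,
\[
 i[P,m]=R^{-1}\omega\bigl(\partial_1p_0(D)+O_{L^2\to L^2}(\eps+R^{-1})\bigr)\omega .
\]
If $\chi\in C_c^\infty(\Omega_1)$ equals one on $\Omega_0$, then $(1-\chi(D/L))\omega u=[\omega,\chi(D/L)]u$ has norm $O(R^{-1}\|\omega u\|_2)$. For $R$ large and $\eps$ small we conclude that $\operatorname{Re}\langle i[P,m]u,u\rangle\ge cR^{-1}\|\omega u\|_2^2$. Put $\mathcal R=\eps\|\omega u\|_2^2+\|\omega u\|_2\|\jb x^aF\|_2$. The bound on $P^*-P$ gives
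\[
 \frac d{dt}\langle mu,u\rangle\ge cR^{-1}\|\omega u\|_2^2-O(\mathcal R),\qquad
 \Bigl|\frac d{dt}\|u\|_2^2\Bigr|\lesssim\mathcal R .
\]
Integrate both inequalities and take $\eps\ll R^{-1}$.
\end{proof}

\subsection{The coupling terms}
Set $w_N=N\jb{Nx}^{-a}$ for $N\le1$ and $w_N=\jb x^{-a}$ for $N\ge1$. For $s\in\R$ let
\[
 \|f\|_{X^s}^2=\sum_{N\in2^{\mathbb Z}}\jb N^{2s}\|w_N\Delta_Nf\|_2^2 .
\]
Put $A_N=A$ for $N\ge1$, and $A_N=\jb D+(1-\chi_0(Nx))T^{ij}D_iD_j$ for $N<1$.

\begin{lemma}\label{lem:err}
Let $Q_N=m(D/N)$ with $m\in C_c^\infty(\R^3\setminus0)$, and let $R\in\eps\mathcal E$. Then
\[
 \sum_N\jb N^{2s}\Bigl(\|w_N^{-1}Q_NRf\|_2^2+\|w_N^{-1}(A_NQ_N-Q_NA)f\|_2^2\Bigr)\lesssim\eps^2\|f\|_{X^s}^2 .
\]
\end{lemma}
\begin{proof}
Let $a\le\ell<3/2$ and $m_1\in C_c^\infty$. Since $|x|^{-\ell}\in L^2_{\rm loc}$, we have $\||x|^{-\ell}m_1(D)f\|_2\lesssim\|\jb x^{-a}f\|_2$. After scaling, for $N\le1$ and any $r$,
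\[
 \|\jb x^{-\ell}m_1(D/N)f\|_{H^r}\lesssim N^{\ell-1}\|w_Nf\|_2 .
\]
The sums $\sum_{N\ge1}\pm N^sQ_N$ are uniformly in $S^{s,0}$. Averaging over the signs gives
\[
 \sum_{N\ge1}N^{2s}\|\jb x^{\pm a}Q_Nf\|_2^2\lesssim\|\jb x^{\pm a}f\|_{H^s}^2 .
\]
Write $f=\sum_{K\le1}f_K$, with $f_K=\Delta_Kf$ for $K<1$ and $f_1=\sum_{K\ge1}\Delta_Kf$. Put $y_N(F)=\|w_N^{-1}Q_NF\|_2$ for $N<1$, and $y_1(F)^2=\sum_{N\ge1}N^{2s}\|w_N^{-1}Q_NF\|_2^2$. The two estimates above and their duals provide numbers $c_K$ with $\sum c_K^2\lesssim\|f\|_{X^s}^2$ such that, for $K,N\le1$,
\begin{align}
 \|\jb x^{-\ell}D^\gamma f_K\|_{H^{s-|\gamma|}}&\lesssim K^{\ell-1+|\gamma|}c_K,\label{in}\\
 y_N(D^\gamma F)&\lesssim N^{\ell-1+|\gamma|}\|\jb x^\ell F\|_{H^{s+|\gamma|}}.\label{out}
\end{align}
For $N<1$ any Sobolev index is allowed in \eqref{out}.

\emph{The operator $R=T_0+\sum T_jD_j$.} Use the weights $3/4$ and $5/4$ in \eqref{in} and \eqref{out}, in either order. This gives
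\[
 y_N(T_0f_K)\lesssim\eps\min(N/K,K/N)^{1/4}c_K .
\]
For $K\le N$, the choice $\ell=a$ gives $y_N(T_jD_jf_K)\lesssim\eps N^{a-1}K^ac_K\le\eps(K/N)^ac_K$. For $K>N$ we commute. The commutator $[T_j,D_j]$ is of the type $T_0$, and $y_N(D_jT_jf_K)\lesssim\eps N^aK^{a-1}c_K\le\eps(N/K)^ac_K$. Schur's test sums these bounds.

\emph{The commutators with $N\ge1$.} By \eqref{A}, $[A,\sum_{N\ge1}\pm N^sQ_N]=\sum T_j'D_j$ with $T_j'\in\eps S^{s-1,-2a}$. By \eqref{in}, $\|\jb x^{-a}Df\|_{H^{s-1}}\lesssim\|f\|_{X^s}$. Now average over the signs.

\emph{The commutators with $N<1$.} Here
\[
 A_NQ_N-Q_NA=E_N^{ij}D_iD_j-Q_N\chi_0(Nx)T^{ij}D_iD_j,\qquad E_N^{ij}=[(1-\chi_0(Nx))T^{ij},Q_N].
\]
In the variable $Nx$, the first entry of this commutator lies in $\eps N^\rho S^{0,-\rho}$, so $E_N^{ij}\in\eps N^\rho S^{-n,-2a}$. Since $\jb{Nx}\ge N\jb x$, for any $r$,
\[
 \|w_N^{-1}E_N^{ij}D^\gamma g\|_2\lesssim\eps N^{\rho-1-a+|\gamma|}\|\jb x^{-a}g\|_{H^r}.
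\]
Take $g=D_iD_jf_K$ and $\gamma=0$ if $K\le N$. Take $g=f_K$ and $|\gamma|=2$ otherwise. By \eqref{in} the results are $\eps N^\rho(K/N)^{1+a}c_K$ and $\eps N^\rho(N/K)^{1-a}c_K$, which are acceptable.

In the remaining term, move the derivatives to the left:
\[
 \chi_0(Nx)T^{ij}D_iD_j=\sum_{|\gamma|\le2}D^\gamma T_\gamma .
\]
The symbol of $T_\gamma$ lies in $\eps S^{0,|\gamma|-2-\rho}$ and is supported in $|x|\le2/N$. Hence $N^{|\gamma|}T_\gamma\in\eps S^{0,-2-\rho}$. With $\ell=1+\rho/2$, \eqref{in} and \eqref{out} bound this term by $\eps N^{\rho/2}\|f\|_{X^s}$, which is square summable.
\end{proof}

\subsection{The full evolution}
Split $\Delta_N=\sum_\kappa\Delta_N^\kappa$ by a fixed finite smooth partition of the sphere into caps $\kappa$ of radius at most $10^\circ$. For $\mathbf u$ as in \eqref{system} put
\[
 \mathbf u_{N,\kappa}=\Delta_N^\kappa\mathbf u,\qquad
 c_{N,\kappa}=\|\mathbf u_{N,\kappa}(t_0)\|_2+\|w_N^{-1}(D_t+A_N)\mathbf u_{N,\kappa}\|_{L^2_{t,x}}.
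\]
Choose any axis within $45^\circ$ of the centre of $\kappa$. For $N\ge1$ the components of $\mathbf u_{N,\kappa}$ are blocks of type (H) and frequency $N$. For $N<1$ the components of
\begin{equation}\label{rescale}
 N^{-3/2}e^{it/N^2}\mathbf u_{N,\kappa}(t/N^2,x/N)
\end{equation}
are blocks of type (L). In both cases we multiply the symbol by an annular cutoff, which does not change its action on the block. The sizes are $O(c_{N,\kappa})$.

\begin{proposition}\label{prop:LE}
Let $s\in\R$, and let $J$ be large and $\eps$ small. If $\psi=U(\cdot,t_0)f$, then on the whole time axis
\[
 \|\psi\|_{L^\infty_tH^s_x}^2+\|\mathbf u\|_{L^2_tX^s}^2+\sum_{N,\kappa}\jb N^{2s}c_{N,\kappa}^2\lesssim\|f\|_{H^s}^2 .
\]
\end{proposition}
\begin{proof}
The equation is symmetric hyperbolic, so $\psi\in C(\R;H^s)$. In particular $\|\mathbf u\|_{L^2(I;X^s)}$ is finite for compact $I$. Lemma~\ref{lem:lat}, rescaled when $N<1$, and Lemma~\ref{lem:err} give
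\[
 \|\mathbf u\|_{L^\infty H^s}^2+\|\mathbf u\|_{L^2X^s}^2\lesssim\sum_{N,\kappa}\jb N^{2s}c_{N,\kappa}^2\lesssim\|f\|_{H^s}^2+\eps^2\|\mathbf u\|_{L^2X^s}^2 .
\]
Absorb the last term, use $\Pi_++\Pi_-=I_4$, and let $I$ increase to $\R$.
\end{proof}

\begin{proposition}\label{prop:free}
Suppose Assumption~\ref{ass} holds with an exponent $\rho_0>1$, and let $B_0=\alpha\cdot D+\beta$. Then $e^{itB_0}U(t,0)$ converges strongly on $H^s$ as $t\to\pm\infty$.
\end{proposition}
\begin{proof}
Work with $\rho\le\rho_0-1$, so that $(A-\jb D)\jb D^{-1}\in\eps\mathcal E$. By density we may take data in $H^{s+1}$. By Lemma~\ref{lem:err}, $F=(D_t+\jb D)\mathbf u$ then satisfies $\sum\jb N^{2s}\|w_N^{-1}\Delta_N^\kappa F\|_{L^2_{t,x}}^2<\infty$. Lemma~\ref{lem:lat} with $k=0$, applied to the Duhamel integral over $[t,t']$, shows that $e^{it\jb D}\mathbf u(t)$ is Cauchy in $H^s$. Hence $\Pi_\pm\psi=e^{\mp it\jb D}f_\pm+o(1)$.

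Let $\Pi_\pm^0$ be the spectral projections of $B_0$. Free waves decay locally and $\Pi_+-\Pi_+^0\in S^{0,-\rho}$, so $(\Pi_+-\Pi_+^0)\psi\to0$. This says that $\Pi_-^0e^{-it\jb D}f_+-\Pi_+^0e^{it\jb D}f_-\to0$. The two terms are orthogonal and have constant norms, so both vanish. Thus $\psi=e^{-itB_0}(f_++f_-)+o(1)$.
\end{proof}

\section{Half-space parametrices}\label{sec:par}

Let $R_0\ge10$ be a constant, fixed below before $\eps$. Put
\[
 H_\pm=\{\pm x_1>-2R_0\},\qquad H_\pm^\circ=\{\pm x_1>-R_0\},\qquad S_j=\{j\le x_1<j+1\}.
\]
We give the construction on $H=H_+$. That on $H_-$ follows from the symmetry $u\mapsto\overline{u(-t,-x)}$. Spacetime points are written $X=(t,x)$ and $Y=(r,y)$, and $\tau=t-r$.

\subsection{The phase and the kernel}
\begin{lemma}\label{lem:phase}
On $I\times H\times L\Omega_3$ there is a real solution $\phi$ of $\partial_t\phi+p(t,x,\nabla_x\phi)=0$ such that $\Psi=\nabla_X(\phi-x\cdot\xi+tp_0(\xi))$ satisfies
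\begin{equation}\label{Psi}
 |\partial_x^\gamma\partial_\xi^\nu\Psi|\lesssim\eps L^{1-|\nu|}\jb x^{-\rho-|\gamma|}.
\end{equation}
In case \textup{(H)} we have $\Psi=\Psi^0+\Psi^1$, where $\Psi^0$ is homogeneous of degree one in $\xi$ and independent of $L$, and
\begin{equation}\label{hom}
 |\partial_x^\gamma\partial_\xi^\nu\Psi^j|\lesssim\eps|\xi|^{1-2j-|\nu|}\jb x^{-\rho-|\gamma|},\qquad j=0,1.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $p$ by $L^{-1}p(t,x,L\xi)$, we may work on $\Omega_3$. Let $T=\max I$. For $r\in[t,T]$ we solve
\[
 y(r)=x+\int_t^r\nabla_\xi p(r',y,\eta)\,dr',\qquad \eta(r)=\xi+\int_r^T\nabla_xk(r',y,\eta)\,dr'.
\]
For suitable $c>0$ and small $\eps$, the right side preserves the convex set of continuous paths with
\[
 y_1\ge x_1+c(r-t),\qquad |y-x|\le(r-t)/c,\qquad |\eta-\xi|\le c .
\]
On this set $\jb{y(r)}\asymp d(r):=\jb x+r-t$. Consider variations with $\sup|\delta y|/d=A_1$ and $\sup|\delta\eta|=A_2$. The corresponding variations of the two right sides are $O(\eps A_1+A_2)$ and $O(\eps\jb x^{-\rho}(A_1+A_2))$, because $\int_t^Td^{-1-\rho}\lesssim\jb x^{-\rho}$. The map is therefore a contraction for the norm $A_1+A_2/c'$ with $c'$ small.

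Differentiate the equations in $x$ and $\xi$. The highest derivatives obey the same contractive linear system, and each spatial derivative of $k$ gains $d^{-1}$. Induction gives
\[
 |\partial_x^\gamma\partial_\xi^\nu y|\lesssim\jb x^{-|\gamma|}d,\qquad
 |\partial_x^\gamma\partial_\xi^\nu(\eta-\xi)|\lesssim\eps\jb x^{-\rho-|\gamma|}.
\]
Set $\phi=y(T)\cdot\xi-Tp_0(\xi)-\int_t^T(\eta\cdot\dot y-p)\,dr$. The first variation formula gives $\nabla_x\phi=\eta(t)$ and $\partial_t\phi=-p(t,x,\eta(t))$. This proves \eqref{Psi}.

In case (H) the rescaled symbol is $(m+g^{ij}\xi_i\xi_j)^{1/2}$ with $m=L^{-2}$. The same argument applies with $m\in[0,1]$ as an additional smooth parameter. At $m=0$ the solution is homogeneous, by uniqueness. Take this as $\Psi^0$ and apply the mean value theorem in $m$.
\end{proof}

For $f\in L^2(L\Omega_2)$ define
\[
 W(t)f(x)=(2\pi)^{-3/2}\mathbf 1_H(x)\int e^{i\phi(t,x,\xi)}f(\xi)\,d\xi .
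\]
Let $1\le\mu\le L$. We call $f$ \emph{$\mu$-localized} if it is supported in a ball of radius $O(\mu)$ centred in $L\Omega_1$. A \emph{$\mu$-bump} is a function $\varkappa$ supported in $L\Omega_3$ and in such a ball, with $|\partial^\nu\varkappa|\lesssim\mu^{-|\nu|}$. For a large constant $C_*$, we call $X,Y$ \emph{connected} if
\[
 \tau\ne0,\qquad |x-y|\le C_*|\tau|,\qquad (x_1-y_1)/\tau\ge1/C_* .
\]

\begin{lemma}\label{lem:ker}
For a $\mu$-bump $\varkappa$, the kernel $\mathcal K$ of $W(t)\varkappa W(r)^*$ satisfies
\begin{align}
 |\mathcal K(X,Y)|&\lesssim\mu^3\jb{\mu(X-Y)}^{-n}\quad\text{unless $X,Y$ are connected},\label{NS}\\
 |\mathcal K(X,Y)|&\lesssim\min\{\mu^3,\ \mu L|\tau|^{-1},\ L^{O(1)}|\tau|^{-3/2}\}.\label{disp}
\end{align}
Moreover
\begin{equation}\label{slab}
 \sup_t\|W(t)f\|_2+\sup_j\|\mathbf 1_{S_j}Wf\|_{L^2_{t,x}}\lesssim\|f\|_2,
\end{equation}
and for $\mu$-localized $f$,
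\begin{equation}\label{Wstr}
 \|Wf\|_{L^2_tL^\infty_x}^2\lesssim\mu L\log(2L)\|f\|_2^2,\qquad \|Wf\|_{L^4_{t,x}}^2\lesssim(\mu L)^{1/2}\|f\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $I\times H$ is convex, the phase of $\mathcal K$ is
\[
 (x-y)\cdot\xi-\tau p_0(\xi)+(X-Y)\cdot\int_0^1\Psi(Y+\varsigma(X-Y),\xi)\,d\varsigma .
\]
If $X,Y$ are not connected, its gradient has size $|X-Y|$. Integration by parts then gives \eqref{NS}, and hence \eqref{disp} for such points.

Suppose that $X,Y$ are connected. Let $v_\perp$ be the part of a vector $v$ orthogonal to $\xi$. Then
\[
 \nabla^2p_0(v,v)\asymp L^{-1}|v_\perp|^2+L^{-3}|v|^2,\qquad |\nabla_\xi^2\Psi(v,v)|\lesssim\eps\nabla^2p_0(v,v).
\]
In case (H) the second bound follows from \eqref{hom} and $(\nabla_\xi^2\Psi^0)\xi=0$. Thus the phase, divided by $-\tau$, is convex with Hessian comparable to that of $p_0$.

We use an elementary fact. Let $\Phi$ have Hessian at least $m$ on a bounded convex set in $\R^d$, and bounded derivatives of orders two and higher. For a bump $\chi$ supported there, $|\int e^{i\lambda\Phi}\chi|\lesssim m^{-O(1)}|\lambda|^{-d/2}$. Indeed, if $\xi_*$ minimizes $|\nabla\Phi|$ on $\supp\chi$, then $|\nabla\Phi(\xi)|\ge m|\xi-\xi_*|/2$, and one integrates by parts where $|\xi-\xi_*|\ge|\lambda|^{-1/2}$.

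Rescale $\xi$ by $\mu$, so that $\lambda=\tau\mu^2/L$. Apply the fact first in $\xi'$, with $m\asymp1$, and then in $\xi$, with $m\asymp L^{-2}$. This proves \eqref{disp}.

Take $\mu=L$ in \eqref{NS}. At $\tau=0$, Schur's test bounds $W(t)$ on $L^2$. Two points of $I\times S_j$ with $|\tau|>C_*$ are not connected, so $\mathbf 1_{S_j}W(t)\varkappa^2W(r)^*\mathbf 1_{S_j}$ has norm $O(\jb\tau^{-2})$. Now \eqref{slab} follows by $TT^*$. The time integral of \eqref{disp} is $O(\mu L\log(2L))$, which gives the first part of \eqref{Wstr}. Interpolation gives the $L^{4/3}\to L^4$ bound $(\mu L/|\tau|)^{1/2}$, and the Hardy--Littlewood--Sobolev inequality gives the second part.
\end{proof}

\subsection{Pointwise domination of a block}
A \emph{step wave} is a function $\sum_k\mathbf 1_{I_k}(t)W_\pm(t)f_k$, with one choice of sign, disjoint intervals $I_k$, and $f_k\in L^2(L\Omega_1)$ with $\sum\|f_k\|_2^2\le1$. It is $\mu$-localized if every $f_k$ is. A \emph{remainder} is a function of norm at most $L^{-10}$ in $L^2_{t,x}\cap L^\infty_tL^2_x$.

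\begin{proposition}\label{prop:dom}
Let $u$ be a block of frequency $L$, and let $1\le\mu\le L$. There is a probability measure on $\mu$-localized step waves and remainders $z$ such that, almost everywhere on $I\times\R^3$,
\[
 \Lambda_\mu*|u|^2\lesssim\|u\|_{\mathcal S}^2\ \mathbb E\bigl[\Lambda_\mu*|z|^2\bigr].
\]
\end{proposition}
\begin{proof}
Normalize $\|u\|_{\mathcal S}=1$.

\emph{Step 1: reconstruction.} Let $\chi\in C_c^\infty(\Omega_1)$ equal one on $\Omega_0$. Let $\theta_+(x_1)+\theta_-(x_1)=1$ be a smooth partition with $\theta_\pm$ supported in $\pm x_1\ge-1$. Put
\[
 f_\pm(t)=\chi(\xi/L)W_\pm(t)^*\theta_\pm u(t).
\]
On $H_\pm\times H_\pm$, the kernels of $W_\pm(t)\chi(\xi/L)W_\pm(t)^*$ and of $\chi(D/L)$ differ by $O_{R_0}(\eps)\Lambda_L(x-y)$. To see this, multiply $\Psi$ by a parameter in $[0,1]$, differentiate in the parameter, and repeat the proof of \eqref{NS}. If $x\notin H_\pm^\circ$ and $y\in\supp\theta_\pm$, the kernel of $\chi(D/L)$ is $O(R_0^{-1})\Lambda_L(x-y)$. Since $u=\sum_\pm\chi(D/L)\theta_\pm u$,
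\[
 |u|\le\sum_\pm\mathbf 1_{H_\pm^\circ}|W_\pm f_\pm|+\bigl(O(R_0^{-1})+O_{R_0}(\eps)\bigr)\Lambda_L*|u| .
\]
Convolve with $\Lambda_L$. Fix $R_0$ large and then $\eps$ small, so that the last term is absorbed. Using $|u|\lesssim\Lambda_L*|u|$ and Cauchy--Schwarz, we obtain
\begin{equation}\label{step1}
 \Lambda_\mu*|u|^2\lesssim\sum_\pm\Lambda_\mu*\bigl(\mathbf 1_{H_\pm^\circ}|W_\pm f_\pm|^2\bigr).
\end{equation}
We treat the plus sign and omit it from the notation.

\emph{Step 2: the equation for $f$.} On $H$ write $(D_t+P)(\theta e^{i\phi})=c\,e^{i\phi}$. The eikonal equation gives
\[
 c(t,x,\xi)=\int\check p(t,x,z)e^{-iz\cdot\nabla\phi(x)}\bigl(\theta(x-z)e^{i\varrho}-\theta(x)\bigr)\,dz,
\]
where $\varrho=\phi(x-z)-\phi(x)+z\cdot\nabla\phi(x)$. By \eqref{Psi}, $|\partial_\xi^\nu\varrho|\lesssim L^{1-|\nu|}|z|^2\jb z^2\jb x^{-2a}$ whenever $x-z\in H$. Since $\theta'$ has compact support, \eqref{pkernel} yields
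\[
 |\partial_\xi^\nu c|\lesssim L^{-|\nu|}\jb{x_1}^{-2a}.
\]
Let $\tilde\theta(x_1)$ equal one on $\supp\theta$ and vanish for $x_1\le-2$. Put $v=\tilde\theta u$. Then
\[
 F':=(D_t+P^*)v=\tilde\theta F+[P,\tilde\theta]u+(P^*-P)v,
\]
and Lemma~\ref{lem:lat} gives $\|\jb{x_1}^aF'\|_{L^2_{t,x}}\lesssim1$. As distributions in $\xi$,
\[
 \partial_t\langle v,\theta e^{i\phi}\rangle=i\langle F',\theta e^{i\phi}\rangle-i\langle v,ce^{i\phi}\rangle .
\]
Cut $c$ off smoothly to $L\Omega_2$ and expand it in a Fourier series in $\xi/L$. Then split space into the slabs $S_j$. We obtain
\[
 \partial_tf=\sum_{l\in\mathbb Z^3}\sum_j\chi_lW(t)^*G_{l,j}(t),\qquad \sum_j\|G_{l,j}\|_{L^2_{t,x}}\lesssim\jb l^{-n}.
\]
Here $G_{l,j}$ is supported in $S_j$, and $\chi_l$ is $\chi(\xi/L)$ times the $l$th exponential. The sum over $j$ converges by Cauchy--Schwarz, because $a>1/2$. The bump constants of $\chi_l$ grow polynomially in $l$, and $\jb l^{-n}$ absorbs this growth.

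\emph{Step 3: removal of the time ordering.} Integrate the last equation from $t$ to $T=\max I$. The term $W(t)f(T)$ is a bounded multiple of a step wave. For one pair $(l,j)$ put $g(r)=\chi_lW(r)^*G_{l,j}(r)$. By \eqref{slab},
\[
 \|g\|_{L^2_rL^2_\xi}+\Bigl\|\int_Ig\,dr\Bigr\|_2\lesssim\|G_{l,j}\|_{L^2_{t,x}}.
\]
We have
\[
 \int_t^TW(t)g(r)\,dr=\mathbf 1_{x_1<j}W(t)\int_Ig\,dr+\int_I(\mathbf 1_{r>t}-\mathbf 1_{x_1<j})W(t)g(r)\,dr .
\]
The first term is dominated by a multiple of a step wave. In the second, if the integrand is nonzero, $y\in S_j$ and $|\tau|>C_*$, then $X,Y$ are not connected. By \eqref{NS} and Young's inequality, this part is a multiple of a remainder. The square of the part with $|\tau|\le C_*$ is at most a constant times
\[
 \int_{|t-r|\le C_*}|W(t)g(r)|^2dr=\int_0^{2C_*}\Bigl|\sum_k\mathbf 1_{|t-r_k|<C_*}W(t)g(r_k)\Bigr|^2d\varsigma,\qquad r_k=\varsigma+2C_*k .
\]
This is a superposition of squares of step waves, with total weight $\|g\|_{L^2L^2}^2$. Summing in $l,j$ by convexity, we find $|Wf|^2\lesssim\mathbb E|z|^2$ for step waves and remainders $z$.

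\emph{Step 4: localization.} Let $g\in L^2(L\Omega_1)$. Cover $L\Omega_1$ by lattice cubes $Q$ of side $c\mu$ whose doubles lie in $L\Omega_2$. Let $\mathbf e_l$, $l\in\mathbb Z^3$, be the exponentials of period $2c\mu$. If the ball $B(x,1/\mu)$ meets $H^\circ$, then $B(x,2/\mu)\subset H$, and
\[
 \mu^3\int\chi_0(\mu z)|Wg(x+z)|^2dz=\iint e^{i\phi(x,\xi)-i\phi(x,\eta)}g(\xi)\overline{g(\eta)}\,\mathcal G(\xi,\eta)\,d\xi\,d\eta .
\]
Here $\mathcal G=(\mu/2\pi)^3\int\chi_0(\mu z)e^{i\vartheta(z,\xi)-i\vartheta(z,\eta)}dz$ with $\vartheta(z,\xi)=\phi(x+z,\xi)-\phi(x,\xi)$. The $z$-gradient of this phase is comparable to $|\xi-\eta|$, and its higher $z$-derivatives are $O(|\xi-\eta|)$. Also $\partial_\xi^\nu\vartheta=O(\mu^{-|\nu|})$ for $\nu\ne0$. Thus
\[
 |\partial_{\xi,\eta}^\nu\mathcal G|\lesssim\mu^{-|\nu|}\jb{(\xi-\eta)/\mu}^{-4}
\]
uniformly in $(t,x)$. Expand $\mathcal G$ in a Fourier series near each $Q\times Q'$ and apply Schur's test. This gives, for every $x$,
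\[
 \mu^3\int_{B(x,1/\mu)}\mathbf 1_{H^\circ}|Wg|^2\lesssim\sum_{Q,l}\jb l^{-4}|W(\mathbf e_l\mathbf 1_Qg)(x)|^2 .
\]
The weights $\jb l^{-4}\|\mathbf 1_Qg\|_2^2$ have sum $O(\|g\|_2^2)$. Since $\Lambda_\mu\lesssim\Lambda_\mu*(\mu^3\mathbf 1_{B(0,1/\mu)})$, we may apply this to each step of each step wave in \eqref{step1}.
\end{proof}

\begin{corollary}\label{cor:str}
Let $s\in\R$ and $\psi=U(\cdot,t_0)f$. There are numbers $c_L\ge\sum_\kappa c_{L,\kappa}$, for dyadic $L\ge1$, with $\sum L^{2s}c_L^2\lesssim\|f\|_{H^s}^2$, such that for all $\mu\ge1$
\begin{gather}
 \|P_L\psi\|_{L^2_tL^\infty_x}\lesssim L\sqrt{\log(2L)}\,c_L,\label{str0}\\
 \|\Lambda_\mu*|P_L\psi|^2\|_{L^1_tL^\infty_x}\lesssim\mu L\log(2L)c_L^2,\qquad
 \|\Lambda_\mu*|P_L\psi|^2\|_{L^2_{t,x}}\lesssim(\mu L)^{1/2}c_L^2.\label{str1}
\end{gather}
\end{corollary}
\begin{proof}
For a block and $\mu\le L$, \eqref{str1} follows from Proposition~\ref{prop:dom} and \eqref{Wstr}. Remainders are handled by Young's inequality. The bound $|u|^2\lesssim\Lambda_L*|u|^2$ then gives \eqref{str0} and the case $\mu>L$. With Proposition~\ref{prop:LE}, this settles $L\ge2$. For $N\le1$, undoing \eqref{rescale} gives $\|\mathbf u_{N,\kappa}\|_{L^2L^\infty}\lesssim N^{1/2}c_{N,\kappa}$. Hence $P_1\psi$ has norm $O(\|f\|_{H^s})$ in $L^2L^\infty\cap L^\infty L^2\subset L^4_{t,x}$, which settles $L=1$.
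\end{proof}

\section{The endpoint interaction estimate}\label{sec:bil}

The logarithm in \eqref{str1} comes from the many time scales on which the kernel has size $\mu L/|\tau|$. For a product of two waves we group these scales into boundedly many ranges. Within one range the phase is close to the flat phase, with a gain of a power of $L$.

Fix $\delta\in(0,\rho/40]$ such that $1/(2\delta)$ is an integer, and fix a large constant $L_0$.

\subsection{A product of two parametrices}
\begin{lemma}\label{lem:bil}
Let $L\ge L_0$, $N\ge L_0L$ and $1\le\mu\le L^\delta$. Let $W,W'$ be parametrices of type \textup{(H)} on $I$, of frequencies $L,N$, with equal or opposite axes. For $\mu$-localized $f,g$ and $z\in\R^3$,
\[
 \|Wf(t,x+z)\,W'g(t,x)\|_{L^2_{t,x}}^2\lesssim\jb{\mu z}^8\mu L\,\|f\|_2^2\|g\|_2^2 .
\]
\end{lemma}
\begin{proof}
Suppose the axes are opposite. Regard the product as an operator applied to $f\otimes g$. Its $TT^*$ kernel is a product of two kernels from Lemma~\ref{lem:ker}, and no difference $X-Y$ is connected for both axes. The kernel is therefore $O(\mu^6\jb{X-Y}^{-5})$, and $\mu^6\le L$.

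If the axes agree and the half-spaces differ, the product is supported in $|x_1|\lesssim\jb z$. We then use $|Wf|\lesssim\mu^{3/2}\|f\|_2$ and \eqref{slab}.

It remains to treat a common half-space, say $H=H_+$. Let $x,x+z\in H$. A Fourier expansion of $e^{i\phi(x+z,\xi)-i\phi(x,\xi)}$ at scale $\mu$ gives
\[
 |Wf(t,x+z)|\lesssim\jb{\mu z}^4\sum_l\jb l^{-4}|W(\mathbf e_lf)(t,x)| .
\]
So we may assume $z=0$. We prove $\|TF\|_{L^2}^2\lesssim\mu L\|F\|_2^2$ for
\[
 TF(X)=\mathbf 1_{I\times H}\iint e^{i\phi(X,\xi)+i\phi'(X,\eta)}F(\xi,\zeta)\,d\xi\,d\zeta,\qquad \eta=\zeta-\xi,
\]
whenever $F$ is supported where $\xi,\eta$ lie in the two balls of radius $O(\mu)$. If $\xi$ is confined to a set of measure $v$ on $\supp F$, then \eqref{slab} for $W'$ and Cauchy--Schwarz give
\begin{equation}\label{crude}
 \sup_t\|TF(t)\|_2^2+\sup_j\|\mathbf 1_{S_j}TF\|_{L^2}^2\lesssim v\|F\|_2^2 .
\end{equation}
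One can always take $v\lesssim\mu^3$.

\emph{Step 1: geometry.} The phase of $T$ is $x\cdot\zeta-tE+\varphi$, where
\[
 E=\jb\xi+\jb\eta,\qquad \nabla_X\varphi=\Upsilon:=\Psi(X,\xi)+\Psi'(X,\eta).
\]
Let $\hat\zeta=\zeta/|\zeta|$, $\vartheta=\xi-(\xi\cdot\hat\zeta)\hat\zeta$ and $Z=\hat\zeta\cdot\nabla_\xi$. Derivatives in $\xi$ are taken at fixed $\zeta$. The three frequencies lie in a fixed proper convex cone, so $\angle(\xi,\zeta)\lesssim|\vartheta|/L$ and $\angle(\eta,\zeta)\lesssim|\vartheta|/N$.

If $\mathsf f$ is smooth and homogeneous of degree one and $\angle=\angle(\xi,\zeta)$, then Euler's identity and Taylor's formula give
\begin{gather*}
 \hat\zeta\cdot\nabla\mathsf f(\xi)=\mathsf f(\hat\zeta)+O(\angle^2),\qquad
 \nabla^2\mathsf f(\xi)(\hat\zeta,\hat\zeta)=O(\angle^2/|\xi|),\\
 \mathsf f(\xi)=\xi\cdot\nabla\mathsf f(\zeta)+O(|\xi|\angle^2).
\end{gather*}
The functions $\Psi,\Psi'$ have the same homogeneous part $\Psi^0$. With \eqref{hom} we obtain, for $\nu\ne0$,
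\begin{equation}\label{g1}
 |\nabla_\xi E|\gtrsim\frac{|\vartheta|}L,\qquad |\nabla_\xi\Upsilon|\lesssim\eps\Bigl(\frac{|\vartheta|}L+\frac1{L^2}\Bigr),\qquad
 |\partial_\xi^\nu E|+|\partial_\xi^\nu\Upsilon|\lesssim L^{1-|\nu|}.
\end{equation}
For $|\vartheta|\le1$ and $k\ge1$ we also obtain
\begin{equation}\label{g2}
 |ZE|\gtrsim L^{-2},\qquad |Z^kE|\lesssim L^{-2},\qquad |Z^k\Upsilon|\lesssim\eps L^{-2}.
\end{equation}
The lower bound in \eqref{g1} holds because the part of $\nabla_\xi E$ orthogonal to $\zeta$ is $(\jb\xi^{-1}+\jb\eta^{-1})\vartheta$. That in \eqref{g2} holds because $1-\hat\zeta\cdot\xi/\jb\xi\gtrsim L^{-2}$, whereas $1-\hat\zeta\cdot\eta/\jb\eta\lesssim N^{-2}$.

Finally, let $d\ge L^{-2}$ and take two frequency points with $|\vartheta|^2\lesssim Ld$. Comparing $\Psi^0(\xi)+\Psi^0(\eta)$ with $\Psi^0(\zeta)$, and using \eqref{hom} for $\Psi^1$, gives
\begin{equation}\label{g3}
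 |\partial_x^\gamma\Upsilon(X,\xi,\zeta)-\partial_x^\gamma\Upsilon(X,\tilde\xi,\tilde\zeta)|\lesssim\eps\jb x^{-\rho-|\gamma|}\bigl(|\zeta-\tilde\zeta|+\mu d\bigr).
\end{equation}

\emph{Step 2: localization in spacetime.} Split $F$ into $O(1/\delta)$ pieces of the following kinds:
\begin{itemize}
\item[(i)] $|\vartheta|\ge L^{4\delta}$;
\item[(ii)] $L^{-\delta}\lambda\le|\vartheta|<\lambda$, where $\lambda$ is an integer power of $L^\delta$ and $L^{-1/2}<\lambda\le L^{4\delta}$;
\item[(iii)] $|\vartheta|<\lambda:=L^{-1/2}$.
\end{itemize}
Put $\ell=L^{1-3\delta}$ in case (i). Otherwise put $d=\lambda^2/L$ and $\ell=L^{6\delta}/d$.

Let $\varkappa$ be a cutoff equal to one on the piece. We take it to be a product of two $\mu$-bumps and a function of $|\vartheta|$, enlarging the range of $|\vartheta|$ by at most a factor two. It is smooth on the scale $\varsigma=1$, $L^{-4\delta}\lambda$, $\lambda$ in the three cases. We claim that the kernel of $T\varkappa^2T^*$ is
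\[
 O\bigl(\mu^6(L^\delta|X-Y|/\ell)^{-n}\bigr)\qquad\text{for }|X-Y|\ge\ell .
\]
If $|x-y|>C_*|\tau|$, integrate by parts in $\zeta$. Each step gains the factor $\varsigma|X-Y|$, and $\varsigma\ell\ge L^\delta$.

Otherwise $|\tau|\asymp|X-Y|$. In cases (i) and (ii), integrate by parts in $\xi$. By \eqref{g1} each step gains $\varsigma|X-Y|\min|\vartheta|/L$, which is comparable to $L^\delta|X-Y|/\ell$. The higher derivatives of the phase are harmless because $\varsigma\lesssim\min(1,|\vartheta|)$. In case (iii), integrate by parts with $Z$, which annihilates $\vartheta$. By \eqref{g2} each step gains $L^{-2}|X-Y|=d|X-Y|$. This proves the claim.

Since $\ell\le L^3$, this part of the kernel has Schur norm $O(1)$ for large $n$. It therefore suffices to bound $TF$ on a single spacetime cube $Q$ of side $\ell$, for $F$ supported in $\supp\varkappa$. In case (i), \eqref{crude} gives the constant $\mu^3\ell\le L$, and we are done.

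\emph{Step 3: orthogonality.} Consider (ii) and (iii), and note that $L^{3/4}\le1/d\le\ell$. By \eqref{crude}, the region $x_1\le L^{3/4}$ contributes $O(\mu^3L^{3/4})\|F\|_2^2$, which is acceptable. Two parts of $Q$ remain, and to each we attach two scales:
\begin{align*}
 L^{3/4}\le x_1\le1/d&:\qquad R=L^{3/4},\quad \sigma=L^{-1/2};\\
 x_1\ge1/d&:\qquad R=1/d,\quad \sigma=L^{2\delta}d .
\end{align*}
In both cases $\sigma\ge L^\delta\max(R^{-1},\mu d)$. Choose $\omega(x)$ equal to one on the part considered and smooth on the scale $R$. We take it supported in $\{x_1\ge R/2\}$ and in the double of the spatial cube. In the first case we also take it supported in $x_1\le2/d$. Time stays in the interval of $Q$.

Split $F=\sum F_\iota$ according to lattice cubes of side $\sigma$ in $\zeta$. For nonadjacent cubes, \eqref{g3} shows that the difference of the two phases has $x$-gradient comparable to $|\zeta-\tilde\zeta|\ge L^\delta/R$, and that each further derivative gains $R^{-1}$. Integration by parts in $x$ gives
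\[
 \|\omega TF\|_{L^2}^2\lesssim\sum_\iota\|\omega TF_\iota\|_{L^2}^2+\|F\|_2^2 .
\]
On $\supp F_\iota$ the vector $\hat\zeta$ varies by $O(\sigma/N)$, and $\sigma\le\lambda$. Thus $\xi$ stays within $O(\lambda)$ of a fixed line, in a set of measure $O(\mu\lambda^2)$. In the first case, \eqref{crude} now gives the constant $\mu\lambda^2/d=\mu L$.

\emph{Step 4: comparison with the flat phase.} In the second case we work on a convex set of diameter $O(\ell)$ on which $\jb x^{-\rho}\lesssim L^{-3\rho/4}$. Fix a point $X_0$ of this set and a point $\Theta_0\in\supp F_\iota$. For $\Theta=(\xi,\zeta)\in\supp F_\iota$, \eqref{g3} gives
\[
 |\varphi(X,\Theta)-\varphi(X_0,\Theta)-\varphi(X,\Theta_0)+\varphi(X_0,\Theta_0)|\lesssim\ell\sigma L^{-3\rho/4}=L^{8\delta-3\rho/4}.
\]
Deleting this expression from the phase changes the operator by an error whose squared Hilbert--Schmidt norm is at most a constant times
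\[
 L^{16\delta-3\rho/2}\,\ell^4\,\sigma^3\mu\lambda^2=L^{46\delta-3\rho/2}\mu L\le\mu L .
\]
Up to unimodular factors in $X$ and in $\Theta$, what remains is $\iint e^{ix\cdot\zeta-itE}F_\iota\,d\xi\,d\zeta$. Use cylindrical coordinates for $\xi$ about $\zeta$, and replace $|\vartheta|$ by $E$. Then $|\vartheta|\,d|\vartheta|\asymp L\,dE$. Apply Plancherel's theorem in $(t,x)$, and Cauchy--Schwarz in the angle and in $\xi\cdot\hat\zeta$. The latter ranges over an interval of length $O(\mu)$, so the resulting constant is $O(\mu L)$.
\end{proof}

\subsection{Piecewise linear solutions}
The adjoint $B^*$ satisfies Assumption~\ref{ass} with the same $h$. Its propagator is $U_*(t,0)=U(0,t)^*$. Define
\[
 \mathsf S_ru=\Bigl(\sum_{N\ge1}N^{2r}|P_Nu|^2\Bigr)^{1/2},\qquad
 \mathcal I_\mu(u,v)=\mu^{-2}\iint(\Lambda_\mu*|u|^2)|v|^2\,dx\,dt .
\]

\begin{proposition}\label{prop:int}
Fix $r\in\R$. Let $\psi=U(\cdot,0)f$ and $v=\sum_{k=1}^K\mathbf 1_{I_k}U(\cdot,0)g_k$, where the intervals are disjoint and $\|g_k\|_{H^r}\le1$. For $\mu\ge1$,
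\[
 \mathcal I_\mu(\mathsf S_0\psi,\mathsf S_rv)\lesssim\mu^{-1/2}K^{1/2}\|f\|_{H^{1/2}}^2 .
\]
The same holds with $U_*$ in the definition of $v$.
\end{proposition}
\begin{proof}
We may work on a compact interval. Let $c_L$ be the numbers of Corollary~\ref{cor:str} for $\psi$, with $s=1/2$. It suffices to bound $\mathcal I_\mu(P_L\psi,\mathsf S_rv)$ by $\mu^{-1/2}K^{1/2}Lc_L^2$. If $L<L_0$ or $\mu>L^\delta$, then $\log(2L)\lesssim\mu^{1/2}$, and the first estimate in \eqref{str1} suffices. Assume therefore that $L\ge L_0$ and $\mu\le L^\delta$.

Let $\varrho$ be the part of $(\mathsf S_rv)^2$ with $N<L_0L$. By \eqref{str1}, the $L^2$ norm of $\Lambda_\mu*\varrho$ is $O((\mu L)^{1/2})$ on each $I_k$, hence $O((K\mu L)^{1/2})$ in total. Use $\Lambda_\mu\asymp\Lambda_\mu*\Lambda_\mu$, Cauchy--Schwarz, and \eqref{str1} for $\psi$. The contribution is $O(\mu^{-1}K^{1/2}Lc_L^2)$.

For $N\ge L_0L$, fix a cap and a component for $\psi$, and likewise for $v$. Denote the resulting blocks of the $k$th piece of $v$ by $v_{k,N}$. Some line makes an angle at most $45^\circ$ with both cap centres. We may thus choose equal or opposite axes, independently of $k$ and $N$. Put
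\[
 \mathsf w=\Lambda_\mu*\sum_k\mathbf 1_{I_k}\sum_{N\ge L_0L}N^{2r}|v_{k,N}|^2 .
\]
Then $\|\mathsf w(t)\|_1\lesssim1$ and $\|\mathsf w\|_\infty\lesssim\mu^3$. Apply Proposition~\ref{prop:dom} to the block of $\psi$. Remainders are harmless, so it is enough to prove
\begin{equation}\label{logK}
 \iint\mathsf w\,|W(\varkappa g)|^2\,dx\,dt\lesssim\mu L\log(2K)\|g\|_2^2
\end{equation}
for a real $\mu$-bump $\varkappa$.

For $K=1$, apply Proposition~\ref{prop:dom} to each $v_{1,N}$. For step waves, integrate Lemma~\ref{lem:bil} against $\Lambda_\mu(z)$. For remainders, use $|W(\varkappa g)|\lesssim\mu^{3/2}\|g\|_2$. Proposition~\ref{prop:LE} sums the result in $N$.

For general $K$ we bisect, as in the Rademacher--Menshov inequality. By \eqref{disp}, the operator $\mathsf w(t)^{1/2}W(t)\varkappa^2W(t')^*\mathsf w(t')^{1/2}$ has Hilbert--Schmidt norm $O(\mu L/|t-t'|)$. Divide the intervals into an earlier and a later half. Hilbert's inequality bounds the two off-diagonal parts of the $TT^*$ operator by $O(\mu L)$. The best constant $A(K)$ in \eqref{logK} therefore satisfies $A(K)\le A(\lceil K/2\rceil)+O(\mu L)$, which proves \eqref{logK}.
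\end{proof}

\section{The nonlinear problems}\label{sec:nl}

We use the fractional Leibniz rule~\cite{GO}. For $s>0$, $1<p<\infty$, $1<p_i,q_i\le\infty$ and $1/p=1/p_i+1/q_i$, it states that
\[
 \|\jb D^s(fg)\|_p\lesssim\|\jb D^sf\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|\jb D^sg\|_{q_2}.
\]
It suffices to work on $t\ge0$. Write $\mathcal T(u_1,u_2,u_3)$ for $(u_1^\dagger C_1u_2)C_2u_3$ or for $(V*(u_1^\dagger C_1u_2))C_2u_3$. In each case we find a Banach space $\mathcal X$ of continuous $H^s$-valued functions, embedded in $L^\infty_tH^s_x$, such that $\|U(\cdot,0)f\|_{\mathcal X}\lesssim\|f\|_{H^s}$ and
\begin{equation}\label{tri}
 \Bigl\|\int_0^tU(t,r)\mathcal T(u_1,u_2,u_3)\,dr\Bigr\|_{\mathcal X}\lesssim\prod_{j=1}^3\|u_j\|_{\mathcal X}.
\end{equation}
We also show that $\int_0^\infty U(0,r)\mathcal T\,dr$ converges in $H^s$.

\subsection{The local cubic term}
Let $\mathcal X$ consist of the continuous elements of $L^\infty_tH^s_x\cap L^2_tL^\infty_x$. For $s>1$ the bounds \eqref{str0} are summable in $L$. Hence $\|U(\cdot,r)f\|_{\mathcal X}\lesssim\|f\|_{H^s}$ uniformly in $r$. The Leibniz rule gives $\|\mathcal T\|_{L^1H^s}\lesssim\prod\|u_j\|_{\mathcal X}$. Minkowski's inequality then yields \eqref{tri} and the convergence. Two solutions in $\mathcal X$ with the same data agree, by Gronwall's inequality for their difference in $L^2$.

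\subsection{The Yukawa term}
We recall some facts from~\cite[Section~2]{HHK}. A $U^p$ atom with values in a Hilbert space is a finite sum $\sum\mathbf 1_{[t_k,t_{k+1})}g_k$ over consecutive intervals, with $\sum\|g_k\|^p\le1$. The last interval may be unbounded on the right. The atomic space $U^p$ is complete, its elements are bounded and have limits at $+\infty$, and $U^2\subset U^3$. The dual of $U^2$ is $V^2$, and right-continuous $V^2$ functions vanishing at $-\infty$ belong to $U^3$. Consequently, for $F\in L^1((0,\infty);H^s)$,
\begin{equation}\label{dual}
 \Bigl\|\mathbf 1_{t\ge0}\int_0^tF\,dr\Bigr\|_{U^2(H^s)}\lesssim\sup_g\Bigl|\int_0^\infty\langle F,g\rangle\,dt\Bigr|,
\end{equation}
where $g$ ranges over $U^3(H^{-s})$ atoms.

Let $s\ge1/2$. Let $\mathcal X$ consist of the continuous $u$ for which $\|u\|_{\mathcal X}=\|\mathbf 1_{t\ge0}U(0,t)u\|_{U^2(H^s)}$ is finite. A $U^3$ atom has $O(8^j)$ steps of norm comparable to $2^{-j}$, and $\sum_j4^{-j}8^{j/2}<\infty$. The functional $\mathcal I_\mu$ is additive over disjoint sets of times, and its square root is subadditive in each argument. Proposition~\ref{prop:int} therefore gives
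\begin{equation}\label{Iatoms}
 \mathcal I_\mu(\mathsf S_0u,\mathsf S_su')\lesssim\mu^{-1/2}\|u\|_{\mathcal X}^2\|u'\|_{\mathcal X}^2,\qquad
 \mathcal I_\mu(\mathsf S_0u,\mathsf S_{-s}v)\lesssim\mu^{-1/2}\|u\|_{\mathcal X}^2,
\end{equation}
where $v=U_*(t,0)g(t)$ and $g$ is any $U^3(H^{-s})$ atom.

At a fixed time we have, as in~\cite{Len},
\begin{equation}\label{fixed}
 \|\mathcal T(u_1,u_2,u_3)\|_{H^s}\lesssim\prod\|u_j\|_{H^s}.
\end{equation}
Indeed, let $\varrho=u_1^\dagger C_1u_2$. Kato's inequality $|x|^{-1}\lesssim|D|$ controls $\|V*\varrho\|_\infty$, and $\|\jb D^sV*\varrho\|_6\lesssim\|\jb D^s\varrho\|_{6/5}$. The Leibniz rule and $H^{1/2}\subset L^3$ then give \eqref{fixed}. Thus $\mathcal T$ is continuous in time with values in $H^s$. Gronwall's inequality also gives uniqueness in $C_tH^s$.

Now expand
\[
 \langle\mathcal T,v\rangle=\iint V(x-y)(u_1^\dagger C_1u_2)(x)(v^\dagger C_2u_3)(y)\,dx\,dy
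\]
dyadically. Let $\mu,K,N_1,N_2,N_3,N_4\ge1$ be the frequencies of $V,C_1,u_1,u_2,u_3,v$. Since $\widehat V=4\pi(b^2+|\xi|^2)^{-1}$, we have $|P_\mu V|\lesssim\mu^{-2}\Lambda_\mu$. Also $\|P_KC_1\|_\infty\lesssim K^{-J}$.

In a nonzero term, either $N_1\asymp N_2$ or both are $O(\mu K)$. Likewise, either $N_3\asymp N_4$ or both are $O(\mu)$. Each frequency thus has $O(\log(2\mu K))$ partners in its pair. Moreover $N_4\lesssim K\max(N_1,N_2,N_3)$, so we may insert the factor $K^s(N_1^s+N_2^s+N_3^s)N_4^{-s}$.

Apply Schur's test to both pairs, pointwise in $x$ and $y$, and sum in $K$. In each of the three resulting terms, one of $u_1,u_2$ carries no weight. Pair it with $v$ in the Cauchy--Schwarz inequality. For any interval $I'$ this gives
\[
 \int_{I'}|\langle\mathcal T,v\rangle|\,dt\lesssim\sum_\mu\log^2(2\mu)\sum_{\{i,j,k\}=\{1,2,3\}}
 \mathcal I_\mu(\mathbf 1_{I'}\mathsf S_0u_i,\mathsf S_su_j)^{1/2}\,\mathcal I_\mu(\mathsf S_0u_k,\mathsf S_{-s}v)^{1/2}.
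\]
By \eqref{Iatoms} the right side is $O(\prod\|u_j\|_{\mathcal X})$. By dominated convergence it tends to zero, uniformly in $g$, as the left endpoint of $I'$ tends to infinity. In view of \eqref{dual}, the functions $\int_0^{\min(t,T)}U(0,r)\mathcal T\,dr$ are Cauchy in $U^2(H^s)$ as $T\to\infty$. This proves \eqref{tri} and the convergence of the improper integral.

\subsection{Contraction and profiles}
\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:H}]
By \eqref{tri}, the equation
\[
 \psi(t)=U(t,0)\psi_0+i\int_0^tU(t,r)\mathcal N(\psi)\,dr
\]
is solved by contraction in a small ball of $\mathcal X$. The same estimate gives $\|\psi\|_{\mathcal X}\lesssim\|\psi_0\|_{H^s}$, the Lipschitz dependence, and \eqref{cubicbound}. Uniqueness was shown above. Put $\psi_+=\psi_0+i\int_0^\infty U(0,r)\mathcal N(\psi)\,dr$. Since $U(t,0)$ is uniformly bounded, \eqref{scatter} follows. Finally, \eqref{tri} shows that $\psi_0\mapsto\psi_+-\psi_0$ has Lipschitz constant $O(\delta_*^2)$. Hence $\psi_0\mapsto\psi_+$ is injective, and its range contains a ball about zero.
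\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}

Write $\mathcal W$ for the Dirac mass in the cubic case and for $V$ in the Hartree case. In this section $B$ is smooth and symmetric, so $U$ is unitary on $L^2$. Suppose that $C_1=C_2=I_4$ and that \eqref{cubicbound} holds. Take data $\eta f$ with $f\in H^\infty$, and put $u=U(\cdot,0)f$. On any $[0,T]$ the smooth solution exists for small $\eta$, and we may divide \eqref{cubicbound} by $\eta^3$ and let $\eta\to0$. The result is
\begin{equation}\label{third}
 \sup_T\Bigl\|\int_0^TU(T,t)(\mathcal W*|u|^2)u\,dt\Bigr\|_{H^s}\lesssim\|f\|_{H^s}^3 .
\end{equation}

\subsection{Concentration along a light ray}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Polarize \eqref{third}, with $f$ twice and $g$ once. Pair the result with $v(T)$, where $v=e^{-itB_0}g$, and take real parts. The term $\iint(\mathcal W*\operatorname{Re}u^\dagger v)\operatorname{Re}u^\dagger v$ is nonnegative because $\widehat{\mathcal W}\ge0$. Therefore
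\[
 \int_0^T\!\!\int(\mathcal W*|u|^2)|v|^2\,dx\,dt\lesssim\|f\|_{H^s}^2\|g\|_{H^s}\|g\|_{H^{-s}}.
\]
Let $\mathbf n=(1,0,0)$, and let $z$ be a unit spinor with $\alpha^1z=z$. Take $g=e^{iNx_1}g_0z$ with $\widehat{g_0}\in C_c^\infty$. As $N\to\infty$, $v-e^{iN(x_1-t)}g_0(x-t\mathbf n)z\to0$ in $L^2$, uniformly on $[0,T]$. Now let $|g_0|^2$ tend to a Dirac mass. We obtain
\begin{equation}\label{ray}
 \int_0^\infty(\mathcal W*|u|^2)(t,t\mathbf n)\,dt\lesssim\|f\|_{H^s}^2 .
\end{equation}
Take $\widehat f=m(\xi)\pi_+^0(\xi)z$ with $m\ge0$, where $\pi_+^0$ is the symbol of $\Pi_+^0$. Then
\[
 z^\dagger u(t,t\mathbf n+y)=c\int e^{iy\cdot\xi-it(\jb\xi-\xi_1)}\Bigl(1+\frac{\xi_1}{\jb\xi}\Bigr)m(\xi)\,d\xi .
\]
In the cubic case let $m=\jb\xi^{-2}$ on $\{2\le\xi_1\le K,\ |\xi'|^2\le\xi_1\}$, and $m=0$ elsewhere. On this set $\jb\xi-\xi_1\le1$. Hence $|u(t,t\mathbf n)|\gtrsim\log K$ for $0\le t\le1$, while $\|f\|_{H^1}^2\lesssim\log K$. This contradicts \eqref{ray} for $s\le1$.

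In the Hartree case let $m$ be the indicator of the unit ball about $K\mathbf n$. Then $|u(t,t\mathbf n+y)|\gtrsim1$ for $|y|\le1/2$ and $0\le t\le K/4$. Thus \eqref{ray} gives $K\lesssim K^{2s}$, which forces $s\ge1/2$.
\end{proof}

\subsection{A slowly expanding bound state}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $\Sigma=-i\alpha^1\alpha^2$. It commutes with $\beta$, and on $\{\beta z=z\}$ it has the simple eigenvalues $\pm1$. Let $F$ be a large multiple of $\chi_0$. On spinors with $\beta\varphi=\varphi$, the operator
\[
 \mathsf H=-\tfrac12\Delta_y-\tfrac12F(y)^2\Sigma
\]
then has a simple lowest eigenvalue $E_0<0$. Its eigenfunction $\varphi_*$ is a positive Schwartz function times a constant spinor.

Let $R(t)=(R_*^3+t)^{1/3}$ for $t\ge0$. Extend it smoothly to $t<0$ with $R\ge R_*/2$ and $|R'|\le1$. Put
\[
 y=x/R,\qquad \kappa=R^{-1/2},\qquad \theta(t)=\int_0^tR^{-1}.
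\]
For $\rho<1$ take $h=0$ and $C=-\frac12\kappa^4F(y)^2\Sigma$. Then $\mathfrak c_{\rho+1,J}(C)\lesssim R_*^{\rho-1}$. For $\rho<1/2$ take the metric with
\[
 e=\exp\bigl(\kappa F(y)S(\theta)\bigr),\qquad
 S(\theta)=\begin{pmatrix}\cos\theta&\sin\theta&0\\ \sin\theta&-\cos\theta&0\\0&0&0\end{pmatrix}.
\]
Then $\mathfrak g_{\rho,J}(h)\lesssim R_*^{\rho-1/2}$. Both quantities are below $\eps$ when $R_*$ is large. In the second example $\det G=1$, so the geometric Hamiltonian is \eqref{B} with \eqref{spin}. On the first two coordinates $e^{\pm1}=\cosh(\kappa F)\pm\sinh(\kappa F)S$, and $[S,S']_{12}=2$. Hence
\[
 C'=-\tfrac12\kappa^2\sinh^2(\kappa F)\,\Sigma .
\]
In both examples, therefore,
\[
 B=\beta+\kappa^2\mathcal O_\kappa+\kappa^4\mathcal V_\kappa,\qquad \mathcal O_0=\alpha\cdot D_y,\qquad \mathcal V_0=-\tfrac12F^2\Sigma .
\]
Here $\mathcal O_\kappa$ is a first-order operator in $y$ that anticommutes with $\beta$, and $\mathcal V_\kappa$ is a matrix that commutes with $\beta$. Their coefficients are smooth in $(\kappa,\theta,y)$, periodic in $\theta$, and constant for $|y|\ge2$.

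For $t\ge0$ we look for an approximate solution
\[
 \psi_{\rm app}=R^{-3/2}\exp\Bigl(-i\int_0^t(1+\kappa^4E)\,dt'\Bigr)\bigl(\varphi+\kappa^2\varphi'+\kappa^2\varphi''\bigr).
\]
The unknowns $E,\varphi,\varphi',\varphi''$ are polynomials of degree four in $\kappa$. The coefficients of the last three are smooth and periodic in $\theta$, and Schwartz in $y$. We require that $\beta=1$ on $\varphi,\varphi'$, that $\beta=-1$ on $\varphi''$, that $\varphi$ be independent of $\theta$, and that $\varphi'$ have mean zero in $\theta$.

On the last factor of $\psi_{\rm app}$, the operator $D_t$ acts as
\[
 -1-\kappa^4E+\kappa^2D_\theta+\tfrac i3\kappa^6\bigl(\tfrac32+y\cdot\nabla_y+\tfrac12\kappa\partial_\kappa\bigr).
\]
Project $(D_t+B)\psi_{\rm app}$ to the eigenspaces $\beta=-1$ and $\beta=1$, and divide by $\kappa^2$ and $\kappa^4$ respectively. Up to terms with an additional factor $\kappa$, the results are
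\[
 \alpha\cdot D_y\varphi-2\varphi'',\qquad D_\theta\varphi'+\alpha\cdot D_y\varphi''+(\mathcal V_0-E)\varphi .
\]
At order zero they vanish for $E=E_0$, $\varphi=\varphi_*$, $\varphi'=0$ and $\varphi''=\frac12\alpha\cdot D_y\varphi_*$. At order $j\ge1$ the first equation expresses $\varphi_j''$ through $\varphi_j$. The second then reads
\[
 D_\theta\varphi_j'+(\mathsf H-E_0)\varphi_j-E_j\varphi_*=g_j,
\]
where $g_j$ is determined by the earlier coefficients. The oscillating part of $g_j$ determines $\varphi_j'$. For the mean part, choose $E_j\in\mathbb C$ to achieve orthogonality to $\varphi_*$, and invert $\mathsf H-E_0$. The solution is Schwartz because $E_0<0$. After four steps we have, for large $t$,
\[
 \|(D_t+B)\psi_{\rm app}\|_2\lesssim\kappa^7\|\psi_{\rm app}\|_2\lesssim t^{-7/6}\|\psi_{\rm app}\|_2 .
\]

The factor $t^{-7/6}$ is integrable and $B$ is symmetric. Hence $\|\psi_{\rm app}(t)\|_2$ has a positive finite limit, and $U(0,t)\psi_{\rm app}(t)$ converges in $L^2$. Let $f$ be a Schwartz function sufficiently close to the limit. By unitarity,
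\begin{equation}\label{trap}
 \liminf_{t\to\infty}\|U(t,0)f\|_{L^2(|x|\le t^{1/3})}>0 .
\end{equation}
Suppose that $\psi(t)-\eta U(t,0)f\to0$ in $L^2$ for some $\eta\ne0$. The ball in \eqref{trap} is covered by $O(t)$ unit cubes, so Cauchy--Schwarz gives, for large $t$,
\begin{equation}\label{lower}
 \int(\mathcal W*|\psi|^2)|\psi|^2\,dx\gtrsim_\eta t^{-1}.
\end{equation}
If $\psi$ solves \eqref{eq} with $C_1=I_4$ and $C_2=-iI_4$, the left side equals $\frac12\frac d{dt}\|\psi\|_2^2$. Then $\|\psi(t)\|_2\to\infty$, which is impossible. If $C_1=C_2=I_4$, apply \eqref{lower} to $u=U(\cdot,0)f$. The pairing of the integral in \eqref{third} with $u(T)$ tends to infinity. So \eqref{third} fails, and with it \eqref{cubicbound}.
\end{proof}

\end{document}
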